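\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\title{The Optimal Diversity and Multiplexing of MIMO-NOMA with Order-Only Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies a multiple-input multiple-output (MIMO) non-orthogonal multiple access (NOMA) downlink in which a base station with $M$ antennas knows only how the $K$ users of each cluster, with $N$ antennas each, are ranked. At fixed rates, the diversity order $(N-M+1)(K-k+1)$ that Ding, Adachi and Poor obtained for the $k$-th user is raised to the optimal value $MN(K-k+1)$, without the condition $N\geq M$. The main results are exact diversity-multiplexing regions, with a converse that holds for all codes. The region is found in closed form for any $K$ over the whole diversity range of the earlier design, and for user pairing over all diversity orders and all antenna numbers. The second result also solves the two-level diversity-embedded coding problem for MIMO Rayleigh fading. When $\min\{M,N\}=2$, the region is found for any $K$ and all diversity orders. Finally, power-domain superposition with time sharing is shown to be optimal for two protection levels and, in general, suboptimal for three.
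\end{abstract}

\section{Introduction}
In downlink non-orthogonal multiple access (NOMA), a base station (BS) superposes the signals of several users, who separate them by successive interference cancellation (SIC). Ding, Adachi and Poor \cite{DAP} gave a multiple-input multiple-output (MIMO) design that needs very little channel state information (CSI). The BS has $M$ antennas, serves clusters of $K$ users, and learns only the order of the users in each cluster. Each user has $N\geq M$ antennas and removes the other clusters by zero forcing. Their main result \cite[Theorem~1]{DAP} is the outage probability of the $k$-th best user at fixed rates, whose diversity order is
\begin{equation}\label{old}
(N-M+1)(K-k+1).
\end{equation}
A diversity order of the same form was obtained for massive MIMO in \cite{DP}. Signal alignment relaxes the antenna condition but needs more CSI at the BS \cite{DSP}, and Alamouti coding doubles the diversity of single-antenna NOMA \cite{TK}. These works evaluate particular transceivers. They leave open what the best transceiver can achieve.

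The natural form of that question is the diversity-multiplexing tradeoff (DMT) of Zheng and Tse \cite{ZT}, with a separate diversity order for each user. With order-only feedback it is closely related to the diversity-embedded coding problem of Diggavi and Tse \cite{DT05,DT06}. They proved that the DMT is successively refinable when $\min\{M,N\}=1$, and that it is not for parallel channels; see also \cite{DD}. For general MIMO channels, layered schemes were analyzed in \cite{SS,GE,BNC}, and bounds on the diversity region of the broadcast channel were given in \cite{WAP}. In particular, superposition was combined with time sharing in \cite{BNC}. We are not aware of an earlier determination of the region for $\min\{M,N\}\geq2$, even with two protection levels.

This paper keeps the channel and the feedback of \cite{DAP} and optimizes over all encoders and decoders. Its contributions are as follows.
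\begin{itemize}
\item We prove an outer bound for all $M$, $N$ and $K$. For any $K$, it gives the exact region in closed form whenever the diversity orders do not exceed \eqref{old}. In particular, the orders \eqref{old} can be kept up to a total multiplexing gain of exactly $M-1$. At fixed rates the optimal diversity order is $MN(K-k+1)$. This last fact is the elementary endpoint of the tradeoff, and its achievability is in the spirit of \cite{TK}.
\item For two protection levels, as in user pairing, we find the exact region for all $M$ and $N$ and all diversity orders. It follows that the MIMO DMT is never successively refinable when $\min\{M,N\}\geq2$.
\item For $\min\{M,N\}=2$, a new code meets the outer bound for any number of protection levels. With three levels it can strictly outperform power-domain superposition with time sharing.
\end{itemize}
The gains require joint detection across antennas and long codewords, so the receivers are more complex than those of \cite{DAP}. One case is bounded but not solved: $\min\{M,N\}\geq3$ with three or more protection levels, outside the cases of Theorem~\ref{t:low} and Corollary~\ref{c:oma}.

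\section{System Model With Order-Only Feedback}
A BS with $M$ antennas serves $G$ clusters of $K$ users, each with $N$ antennas. These numbers are arbitrary, whereas $G=M\leq N$ in \cite{DAP}. Over a block of $T$ channel uses, a user observes
\begin{equation}
\bY=\sqrt\rho\,\bH\bX+\bZ,\qquad \bX\in\mathbb{C}^{M\times T},\quad \|\bX\|_F^2\leq T .
\end{equation}
The channel $\bH$ is constant over the block and known to that user. All channel and noise entries are independent $\mathcal{CN}(0,1)$ variables. Logarithms are to base two.

The users of a cluster are ranked by decreasing score $g(\bH)$, with ties broken at random, and the BS learns only the ranking. The score may depend on the cluster and on $\rho$. We require only that weak channels are not placed at the top: for some $\kappa>0$ independent of $\rho$, and a fresh channel $\bH'$,
\begin{equation}\label{adm}
\mathrm{P}\big(g(\bH')>g(\bH)\big)\geq\kappa\quad\text{for every fixed $\bH$ with }\|\bH\|\leq\kappa .
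\end{equation}
Here $\|\cdot\|$ is the spectral norm. The effective channel gain used in \cite{DAP} is such a score.

The $k$-th ranked user of cluster $i$ requests an independent uniform message of rate $R_{i,k}$ and decodes it with error probability $\mathrm{P}_{i,k}$. A scheme consists of a score, a block length, an encoder and decoders for each $\rho$. Since $T$ is unrestricted, $\mathrm{P}_{i,k}$ plays the role of the outage probability. The scheme achieves multiplexing gains $r_{i,k}$ and diversity orders $d_{i,k}$ if
\[
R_{i,k}/\log\rho\to r_{i,k},\qquad \mathrm{P}_{i,k}\leq\rho^{-d_{i,k}+o(1)}\qquad(\rho\to\infty).
\]

Fix targets $0<d_{i,k}<MN(K-k+1)$. We call $d_{i,k}/(K-k+1)$ the \emph{protection level} of the user, and list the distinct levels as
\[
MN>e_1>\cdots>e_L>0 .
\]
The users with level $e_l$ form \emph{layer} $l$, and $r_l$ is the sum of their multiplexing gains. If all clusters have the same targets, then $L\leq K$. Our goal is to find the closure $\cR$ of the set of achievable $(r_1,\ldots,r_L)$. All the schemes below allow $r_l$ to be divided arbitrarily within a layer.

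Let $m=\min\{M,N\}$ and $c_j=M+N+1-2j$. The single-user DMT $d^\star$ is the piecewise linear curve through the points $(q,(M-q)(N-q))$, $0\leq q\leq m$ \cite{ZT}. Define $n_l$ by $d^\star(n_l)=e_l$. Let $\lambda_1\geq\cdots\geq\lambda_m$ be the nonzero eigenvalues of $\bH^H\bH$. The \emph{state} of $\bH$ is the vector $a$ with $a_j=(1+\log_\rho\min\{\lambda_j,1\})^+$. Put $|a|=\sum_ja_j$ and
\begin{equation}
\cA_l=\Big\{a:\ 1\geq a_1\geq\cdots\geq a_m\geq0,\ \ \sum_{j=1}^mc_j(1-a_j)\leq e_l\Big\}.
\end{equation}
Then $\cA_1\supseteq\cdots\supseteq\cA_L$. Since $c_j$ decreases in $j$ and $\sum_{j>q}c_j=(M-q)(N-q)$, we have
\begin{equation}\label{greedy}
\min_{a\in\cA_l}|a|=n_l ,
\end{equation}
and the minimum is attained at a state of the form $a^{(l)}=(1,\ldots,1,\tau,0,\ldots,0)$.

\section{Design of the Ranking Rule and the Signal Layers}
We begin with the fixed-rate setting of \cite[Theorem~1]{DAP}.

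\begin{lemma}\label{l:fixed}
For all $M$, $N$, $K$ and all fixed positive rates, the largest diversity order of the $k$-th user is $MN(K-k+1)$, and all users attain it simultaneously. Even if the BS knows every channel and assigns the ranks freely, $\sum_{j\leq k}\mathrm{P}_{i,j}\geq C\rho^{-MN(K-k+1)}$ for a constant $C>0$ and large $\rho$.
\end{lemma}
\begin{proof}See Appendix~\ref{a:main}.\end{proof}

For growing rates we rank the users by
\begin{equation}\label{score}
g^\star(\bH)=\prod_{j=1}^m\min\{\lambda_j,1\}^{c_j}.
\end{equation}
This score satisfies \eqref{adm}, because it equals its maximum value $1$ with positive probability.

The signal is built from nondecreasing functions $\phi_l$ on $[0,1]$ with $1=\phi_0\geq\phi_1\geq\cdots\geq\phi_L=0$. For each channel use, draw a uniform time-sharing variable $\omega\in(0,1)$ and set $t_l=\inf\{t:\phi_l(t)\geq\omega\}$, with $\inf\emptyset=1$. Layer $l$ is sent as an isotropic Gaussian signal of power $\frac12(\rho^{-t_{l-1}}-\rho^{-t_l})$. SIC proceeds in the order of the protection levels, which need not be the order of the ranks. Put
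\begin{equation}\label{rhat}
\hat r_l=\min_{a\in\cA_l}\sum_{j=1}^m\int_0^{a_j}(\phi_{l-1}-\phi_l)\,dt .
\end{equation}
The \emph{power-domain region} $\cG$ consists of all $r\geq0$ such that, for some choice of the $\phi_l$, $\sum_{j\leq l}r_j\leq\sum_{j\leq l}\hat r_j$ for every $l$.

For the converse, call $f:[0,1]^m\to\mathbb{R}$ a \emph{profile} if it has the following properties:
\begin{enumerate}
\item $f(0)=0$, and $f$ is symmetric, nondecreasing and $1$-Lipschitz in each variable;
\item $f$ is submodular: $f(a\vee b)+f(a\wedge b)\leq f(a)+f(b)$ for coordinatewise maxima and minima;
\item $f$ is Schur-convex: moving an amount from a smaller coordinate to a larger one does not decrease $f$.
\end{enumerate}
Let $\cP$ consist of all $r\geq0$ for which there are profiles $f_0,\ldots,f_L$ such that, for every $l$,
\begin{equation}\label{chain}
f_{l-1}-f_l\ \text{ is nondecreasing, and }\ f_{l-1}-f_l\geq r_l\ \text{ on }\cA_l .
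\end{equation}

\begin{theorem}\label{t:bounds}
For all $M$, $N$, $K$, $G$ and all diversity targets, $\cG\subseteq\cR\subseteq\cP$.
\end{theorem}
\begin{proof}See Appendix~\ref{a:main}.\end{proof}

The profile $f_l(a)$ measures the information that a randomly oriented channel in state $a$ carries about the input once the first $l$ layers are known. Submodularity is the usual tool for broadcast channels without CSI \cite{VV}. Related inequalities between different signal levels appear in \cite{DJ} and, in projection theory, in \cite{BH}. Schur-convexity is the further property that makes the bound tight in the cases below.

The next theorem covers every diversity order up to \eqref{old}. It contains the result of \cite{DT05} as the case $m=1$.

\begin{theorem}\label{t:low}
Suppose that $d_{i,k}\leq(|M-N|+1)(K-k+1)$ for all users. Let $\Delta_l=n_{l+1}-n_l$, with $n_{L+1}=m$. Then $\cG=\cR=\cP$, and $r\geq0$ belongs to this region if and only if there are $\sigma_1,\ldots,\sigma_L\in[0,1]$ such that
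\begin{equation}\label{low}
\sum_{j=1}^lr_j\leq n_1+\sum_{j=1}^{l-1}\Delta_j\sigma_j-(m-1)\sum_{j=l}^L\Delta_j\max_{l\leq i\leq j}\sigma_i,\qquad 1\leq l\leq L .
\end{equation}
\end{theorem}
\begin{proof}See Appendix~\ref{a:low}.\end{proof}

For $N\geq M\geq2$, the targets \eqref{old} give $L=1$ and $n_1=M-1$. Thus the reliability that \cite{DAP} obtains at fixed rates is compatible with a total multiplexing gain of $M-1$, and with no more.

Orthogonal multiple access (OMA) across the layers corresponds to constant $\phi_l$. The following corollary bounds its loss, by the argument used for degrees of freedom in \cite{VV}.

\begin{corollary}\label{c:oma}
OMA achieves every $r\geq0$ with $\sum_lr_l/n_l\leq1$, and every $r\in\cR$ satisfies $\sum_lr_l/\lceil n_l\rceil\leq1$. In particular, OMA is optimal if all $n_l$ are integers.
\end{corollary}
\begin{proof}
The first claim follows from \eqref{greedy} and \eqref{rhat}. For the second, let $q_l=\lceil n_l\rceil$, and let $\mathbf{1}_q$ consist of $q$ ones followed by zeros. By symmetry and submodularity, $f_l(\mathbf{1}_q)$ is concave in $q$, so $f_l(\mathbf{1}_q)/q$ is nonincreasing. Since $\mathbf{1}_{q_l}\in\cA_l$ and $q_1\leq\cdots\leq q_L$,
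\[
\sum_l\frac{r_l}{q_l}\leq\sum_l\frac{f_{l-1}(\mathbf{1}_{q_l})-f_l(\mathbf{1}_{q_l})}{q_l}\leq\frac{f_0(\mathbf{1}_{q_1})}{q_1}\leq1 .\qedhere
\]
\end{proof}

\section{The Optimal Tradeoff With User Pairing}
When each cluster consists of two users and all clusters have the same targets, there are at most two layers. One layer gives $\cR=[0,n_1]$, by \eqref{greedy} and Theorem~\ref{t:bounds}. The case of two layers is settled by the following theorem, which puts no restriction on the antennas or the diversity orders.

\begin{theorem}\label{t:pair}
Let $L=2$, and write $n_1=p+\tau$ with $p$ an integer and $0<\tau\leq1$. Then $\cG=\cR=\cP$, and $r\geq0$ belongs to this region if and only if there are $0\leq\theta_0\leq\theta_1\leq1$ such that
\begin{align}
r_1&\leq(1-\theta_0)(p+1)\tau+(1-\theta_1)\,p\,(1-\tau),\label{p1}\\
r_2&\leq\min_{a\in\cA_2}\sum_{j=1}^m\big[\theta_0\min\{a_j,\tau\}+\theta_1(a_j-\tau)^+\big].\label{p2}
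\end{align}
\end{theorem}
\begin{proof}See Appendix~\ref{a:pair}.\end{proof}

The optimal scheme codes across three modes. It sends layer 2 alone for a fraction $\theta_0$ of the time, and layer 1 alone for a fraction $1-\theta_1$. In the remaining time it superposes the layers with power ratio $\rho^{-\tau}$.

For $K=1$ and $G=2$ there is no feedback and the two users have the same channel law. The theorem then gives the two-level diversity-embedded region of \cite{DT05} for the $M\times N$ channel. Successive refinement asks for the point $(n_1,n_2-n_1)$.

\begin{corollary}\label{c:ref}
If $m\geq2$, then $(n_1,n_2-n_1)\notin\cR$ for all $MN>e_1>e_2>0$.
\end{corollary}
\begin{proof}
Taking $r_1=n_1$ in \eqref{p1} forces $\theta_0=0$. If $n_1\geq1$, then also $\tau=1$ or $\theta_1=0$, so $r_2=0$. Otherwise $\tau=n_1$, and $r_2\leq\sum_j(a_j-n_1)^+$ for every $a\in\cA_2$. If $n_2>1$, take $a=a^{(2)}$. If $n_2\leq1$, take $a=(n_2-\epsilon,c_1\epsilon/c_2,0,\ldots,0)$ with small $\epsilon>0$. In both cases the sum is less than $n_2-n_1$.
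\end{proof}

\section{MIMO-NOMA Beyond the Power Domain}
The results so far suggest that $\cG=\cR$ in general. This is false. We first show that the outer bound is the exact region whenever the BS or the users have two antennas. The code uses the digit picture of \cite{ADT}. It sends two streams of digits, and repeats selected digits of the second stream deeper in the first stream, in a pattern read off from the profiles.

\begin{theorem}\label{t:two}
If $\min\{M,N\}=2$, then $\cR=\cP$ for all $K$, $G$ and all diversity targets.
\end{theorem}
\begin{proof}See Appendix~\ref{a:two}.\end{proof}

The proof also shows that a finite linear program, on a grid of mesh $1/D$, determines $\cR$ to within $2/D$ in each coordinate.

\begin{lemma}\label{l:gap}
Let $M=N=2$ and $(e_1,e_2,e_3)=(11,8,6)/5$. Every $r\in\cG$ satisfies $5r_1+4r_2+3r_3\leq162/45$. The point $r=(15,7,20)/45$, for which this sum is $163/45$, belongs to $\cR$.
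\end{lemma}
\begin{proof}See Appendix~\ref{a:gap}.\end{proof}

These levels arise for $K=3$ with $(d_{i,1},d_{i,2},d_{i,3})=(18,16,11)/5$. The gap is small, but it shows that the equality $\cG=\cR$ of Theorem~\ref{t:pair} does not extend to three layers.

\section{Numerical Examples}
The values in this section are exact evaluations of the results above. The table lists the diversity orders of the ranks $1,\ldots,K$ at fixed rates, for the systems in Figs.~1 and~2 of \cite{DAP}. Its last column is the largest total multiplexing gain at which the diversity orders of \cite{DAP} can be kept.
\begin{center}
\begin{tabular}{c|c|c|c}
$(M,N,K)$ & Design of \cite{DAP} & Optimal & Multiplexing gain\\\hline
$(2,3,2)$ & $(4,2)$ & $(12,6)$ & $1$\\
$(3,3,3)$ & $(3,2,1)$ & $(27,18,9)$ & $2$
\end{tabular}
\end{center}

Next let $M=N=2$, $e_1=5/2$ and $e_2=1$, so that $p=0$ and $\tau=1/2$. We may take $\theta_1=1$, and the minimum in \eqref{p2} is attained at $(1,0)$ or $(5/6,1/2)$. Hence
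\[
\cR=\{r\geq0:\ r_1\leq1/2,\ \ r_1+r_2\leq1,\ \ 2r_1+r_2\leq4/3\}.
\]
At $r_1=1/3$, OMA gives $r_2=1/3$ and superposition without time sharing gives $r_2=5/9$. The optimum is $r_2=2/3$.

\section{Conclusion}
We have determined the best diversity order of MIMO-NOMA with order-only feedback. We have also determined the whole diversity-multiplexing region in four cases: $L\leq2$; $\min\{M,N\}\leq2$; $e_1\leq|M-N|+1$; and all $n_l$ integers. In each case the region equals $\cP$. We have not been able to decide whether $\cR=\cP$ in the remaining cases, where Theorem~\ref{t:bounds} and Corollary~\ref{c:oma} give bounds. Lemma~\ref{l:gap} shows that a general answer cannot rest on the power-domain scheme alone.

\appendices
\section{Proof for Theorem \ref{t:bounds} and Lemma \ref{l:fixed}}\label{a:main}
We use two standard facts about Rayleigh fading (see \cite{ZT}). The eigenvectors of $\bH^H\bH$ can be taken Haar distributed and independent of the eigenvalues. The ordered eigenvalues have a density proportional to
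\begin{equation}\label{wishart}
\prod_j\lambda_j^{|M-N|}e^{-\lambda_j}\prod_{i<j}(\lambda_i-\lambda_j)^2\ \leq\ \prod_j\lambda_j^{c_j-1}e^{-\lambda_j}.
\end{equation}

\subsection{A sufficient condition for achievability}\label{s:suff}
By \eqref{wishart}, $\E[g^\star(\bH)^{-\theta}]<\infty$ for $0<\theta<1$. Markov's inequality gives $\mathrm{P}(g^\star<\rho^{-e})\leq\rho^{-e+o(1)}$. If the state of $\bH$ is not in $\cA_l$, then $g^\star(\bH)<\rho^{-e_l}$. For the $k$-th ranked user, this requires $K-k+1$ users of the cluster to have a score below $\rho^{-e_l}$. The probability of that event is at most $\rho^{-(K-k+1)e_l+o(1)}$.

It therefore suffices to find a random code in which, as $T\to\infty$ at fixed $\rho$, layer $l$ is decoded reliably at each $\bH$ with state in $\cA_l$. By dominated convergence, some long code in the ensemble then has error probability below $\rho^{-MNK}$ from these channels, summed over all users.

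\subsection{The inner bound}
Use independent Gaussian codebooks with the powers given before \eqref{rhat}. The power constraint fails with vanishing probability, and in that case the BS sends zero. Given $\omega$ and the earlier layers, layer $l$ has mutual information
\[
\sum_j\log\frac{1+\lambda_j(\rho^{1-t_{l-1}}-1)/(2M)}{1+\lambda_j(\rho^{1-t_l}-1)/(2M)} .
\]
This is nondecreasing in each $\lambda_j$. Replacing $\lambda_j$ by $\min\{\lambda_j,1\}$ shows that it is at least
\[
\sum_j\big[(a_j-t_{l-1})^+-(a_j-t_l)^+\big]\log\rho-O(1),
\]
uniformly in $\bH$ and $\omega$. Since $\E_\omega(x-t_l)^+=\int_0^x\phi_l\,dt$ and the sets $\cA_l$ are nested, SIC delivers layers $1,\ldots,l$ on $\cA_l$ with gains $\hat r_1,\ldots,\hat r_l$. Bits of a later layer can also be carried in an earlier one. Hence $\cG\subseteq\cR$.

\subsection{Removing the ranking}
Now consider any scheme. The ranking is uniformly distributed and independent of the list of ranked channels. We may therefore fix the ranking seen by the encoder and the decoders, at the cost of a factor of at most $(K!)^G$ in the error probabilities.

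Let $\varepsilon(\bH)$ be the error probability of the decoder of user $(i,k)$ at channel $\bH$. For an unranked channel, let $u$ be the quantile of its score, including the tie-breaking, so that $u$ is uniform on $[0,1]$. Then
\[
\mathrm{P}_{i,k}=k\tbinom Kk\,\E\big[\varepsilon(\bH)\,u^{K-k}(1-u)^{k-1}\big].
\]
Put $q=\E[\varepsilon(\bH)1\{\|\bH\|\leq\kappa\}]$. By \eqref{adm}, $1-u\geq\kappa$ when $\|\bH\|\leq\kappa$. The event $u<q/2$ contributes at most $q/2$ to $q$. Hence
\begin{equation}\label{unrank}
\mathrm{P}_{i,k}\geq\kappa^{k-1}(q/2)^{K-k+1}.
\end{equation}
In particular, $q\leq\rho^{-e_l+o(1)}$ for every user of layer $l$.

\subsection{Mutual information gives profiles}
Let $W_l$ collect the messages of layer $l$. For an $M\times M$ matrix $\bS\succeq0$, put $\bY_{\bS}=\bS^{1/2}\bX+\bZ$ and
\[
I_l(\bS)=I(\bX;\bY_{\bS}\mid W_1,\ldots,W_l).
\]
A channel $\bH$ is equivalent to $\bS=\rho\bH^H\bH$. Two observations with matrices $\bS_1,\bS_2$ and independent noises are together equivalent to one with matrix $\bS_1+\bS_2$. It follows that $I_l$ and $I_{l-1}-I_l=I(W_l;\bY_{\bS}\mid W_1,\ldots,W_{l-1})$ are nondecreasing in $\bS$. Since the observations are conditionally independent given $\bX$, it also follows that
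\begin{equation}\label{sub}
I_l(\bS_0+\bS_1+\bS_2)+I_l(\bS_0)\leq I_l(\bS_0+\bS_1)+I_l(\bS_0+\bS_2).
\end{equation}
For $0\prec\bS\preceq\bS'$, write the observation as $\bX$ plus noise of covariance $\bS^{-1}$. Reducing the noise does not increase the differential entropy of the output, so
\begin{equation}\label{lip}
I_l(\bS')-I_l(\bS)\leq T\log(\det\bS'/\det\bS).
\end{equation}
The power constraint gives $I_l(\mathbf{I})\leq T/\ln2$.

For $a\in[0,1]^m$, let $\bS(a)=\mathrm{diag}(\rho^{a_1},\ldots,\rho^{a_m},1,\ldots,1)$. With $\bV$ a Haar unitary matrix, define
\[
f_l^\rho(a)=\frac{\E_{\bV}\,I_l(\bV^H\bS(a)\bV)}{T\log\rho}.
\]
These functions are symmetric and nondecreasing, and $f_l^\rho(0)\to0$. They are submodular by \eqref{sub} and $1$-Lipschitz in each variable by \eqref{lip}. By the Arzel\`a--Ascoli theorem they converge uniformly along a subsequence, to limits $f_l$ with properties 1) and 2). The differences $f_{l-1}-f_l$ are nondecreasing.

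To prove property 3), let $a_1\geq a_2$ and $0<\delta\leq1-a_1$. With $\mathbf{e}_j$ the unit vectors, put
\[
\mathbf{v}_\pm=\rho^{\delta/2}\big(\rho^{a_1/2}\mathbf{e}_1\pm\rho^{a_2/2}\mathbf{e}_2\big).
\]
Apply \eqref{sub} to $\bS_0=\bS(a)$, $\bS_1=\mathbf{v}_+\mathbf{v}_+^H$ and $\bS_2=\mathbf{v}_-\mathbf{v}_-^H$, all conjugated by $\bV$. Only the leading $2\times2$ block of $\bS_0$ is changed by these additions. In $\bS_0+\bS_1+\bS_2$ that block is $(1+2\rho^\delta)\,\mathrm{diag}(\rho^{a_1},\rho^{a_2})$. In $\bS_0+\bS_1$ and in $\bS_0+\bS_2$ it has trace $(1+\rho^\delta)(\rho^{a_1}+\rho^{a_2})$ and determinant $(1+2\rho^\delta)\rho^{a_1+a_2}$. Its eigenvalues are therefore within constant factors of $\rho^{a_1+\delta}$ and $\rho^{a_2}$. Averaging over $\bV$ removes the eigenvectors, and by \eqref{lip} the constant factors cost $O(T)$. In the limit,
\[
f_l(a+\delta\mathbf{e}_1+\delta\mathbf{e}_2)+f_l(a)\leq2f_l(a+\delta\mathbf{e}_1).
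\]
Letting $\delta\to0$ gives $\partial_2f_l\leq\partial_1f_l$ at every interior point of $\{a_1>a_2\}$ where $f_l$ is differentiable. Since $f_l$ is Lipschitz and symmetric, this proves property 3).

\subsection{The outer bound}
Take $1>a_1>\cdots>a_m>0$ with $\sum_jc_j(1-a_j)<e_l$. Such points are dense in $\cA_l$. By \eqref{wishart}, the event
\[
\mathcal{E}=\{\rho^{a_j}/2\leq\rho\lambda_j\leq\rho^{a_j}\text{ for all }j\}
\]
has probability of order $\rho^{-\sum_jc_j(1-a_j)}$. For large $\rho$ it implies $\|\bH\|\leq\kappa$. By \eqref{unrank}, each decoder of layer $l$ therefore has error probability $\varepsilon=o(1)$ given $\mathcal{E}$.

With $h$ the binary entropy, Fano's inequality shows that such a message $W$ of rate $R$ satisfies
\begin{equation}\label{fano}
I(W;\bY\mid\bH,\mathcal{E})\geq TR\,(1-\varepsilon-h(\varepsilon)).
\end{equation}
Here we used that $TR\geq1$ unless the message is trivial. The messages are independent, so $I(W_l;\bY\mid W_1,\ldots,W_{l-1},\bH,\mathcal{E})$ is at least the sum of these bounds over layer $l$. Given $\mathcal{E}$, we have $\rho\bH^H\bH\preceq\bV^H\bS(a)\bV$ with $\bV$ Haar distributed. Hence $f_{l-1}(a)-f_l(a)\geq r_l$, and by continuity \eqref{chain} holds. The set $\cP$ is closed, again by the Arzel\`a--Ascoli theorem. Thus $\cR\subseteq\cP$.

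\subsection{Fixed rates}
Rank the users by $\|\bH\|_F^2$, and send all messages in one isotropic Gaussian codeword of total rate $R_\Sigma$. Since $\det(\mathbf{I}+\rho\bH\bH^H/M)\geq1+\rho\|\bH\|_F^2/M$, the outage probability of the $k$-th user is at most
\[
\binom K{k-1}\left[\frac{\gamma\big(MN,\,M(2^{R_\Sigma}-1)/\rho\big)}{(MN-1)!}\right]^{K-k+1}=O\big(\rho^{-MN(K-k+1)}\big),
\]
where $\gamma$ is the lower incomplete gamma function. Long codes approach the outage probability.

Conversely, a channel with $\rho\|\bH\|_F^2\leq\eta$ has capacity at most $\eta/\ln2$. For a small fixed $\eta$, Fano's inequality in the form \eqref{fano} bounds the error probability on such a channel away from zero, whatever the BS knows. These channels have probability of order $\rho^{-MN}$, so \eqref{unrank} gives the first converse. With probability of order $\rho^{-MN(K-k+1)}$, at least $K-k+1$ users of the cluster have such channels. One of them must receive a rank in $\{1,\ldots,k\}$, which gives the second converse.

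\section{Proof for Theorem \ref{t:low}}\label{a:low}
\subsection{Comparing slopes}
A \emph{step} raises one coordinate across an interval of positive length. Its \emph{slope} is the increase of the profile divided by that length.

\begin{lemma}\label{l:step}
In a sequence of steps, suppose that one coordinate crosses $[x,x']$ and that a different coordinate later crosses $[y,y']$. If $y'\leq x$, or if $y=x$ and $y'\leq x'$, then the slope of the later step is at most that of the earlier step.
\end{lemma}
\begin{proof}
Freeze the other $m-2$ coordinates at their values during the earlier step. Let $s(J\mid z)$ be the slope of one free coordinate across $J$ when the other equals $z$. Submodularity says that a slope is nonincreasing in all other coordinates. So the later slope is at most $s([y,y']\mid x')$, and the earlier slope is at least $s([x,x']\mid y)$.

If $y'\leq x$, Schur-convexity gives $\partial_2f\leq\partial_1f$ almost everywhere on $[x,x']\times[y,y']$. Averaging over this rectangle,
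\[
s([y,y']\mid x')\leq\frac{\int_x^{x'}s([y,y']\mid z)\,dz}{x'-x}\leq\frac{\int_y^{y'}s([x,x']\mid z)\,dz}{y'-y}\leq s([x,x']\mid y).
\]
If $y=x$ and $y'\leq x'$, then $s([y,y']\mid x')\leq s([y,y']\mid y)$ by submodularity. When $y'<x'$, the first case also gives $s([y,y']\mid x')\leq s([y',x']\mid y)$. A weighted average of the two bounds is $s([x,x']\mid y)$.
\end{proof}

\subsection{The converse}
The hypothesis of the theorem is $e_1\leq c_m$. Put $\tau_l=1-e_l/c_m$ and $\tau_{L+1}=1$. Then $a^{(l)}=(1,\ldots,1,\tau_l)$, and $J_l=[\tau_l,\tau_{l+1}]$ has length $\Delta_l$. Given profiles satisfying \eqref{chain}, define
\[
\sigma_l=\big[f_l(a^{(l+1)})-f_l(a^{(l)})\big]/\Delta_l\in[0,1],
\]
where $a^{(L+1)}=(1,\ldots,1)$. Adding the inequalities \eqref{chain} at the states $a^{(j)}$ gives
\begin{equation}\label{tele}
\sum_{j\leq l}r_j\leq f_0(a^{(1)})+\sum_{j<l}\Delta_j\sigma_j-f_l(a^{(l)}),\qquad f_0(a^{(1)})\leq n_1 .
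\end{equation}

Start at $(\tau_l,\ldots,\tau_l)$ and raise each of the first $m-1$ coordinates across $J_l,\ldots,J_L$. This leads to $a^{(l)}$. Then raise the last coordinate across $J_l,\ldots,J_L$. The step of the last coordinate across $J_i$ has $f_l$-slope at least $\sigma_i$, because $f_l-f_i$ is nondecreasing. By Lemma~\ref{l:step}, each step of another coordinate across $J_j$ has slope at least $\max_{l\leq i\leq j}\sigma_i$. Therefore
\[
f_l(a^{(l)})\geq(m-1)\sum_{j=l}^L\Delta_j\max_{l\leq i\leq j}\sigma_i ,
\]
and \eqref{tele} gives \eqref{low}.

\subsection{Achievability}
Setting $\sigma_L=0$ only relaxes \eqref{low}. For $l\geq1$, let $\phi_l=0$ on $[0,\tau_l)$, and let $\phi_l=\max_{l\leq i\leq j}\sigma_i$ on $J_j$ for $j\geq l$, with the larger value at common endpoints. These functions are nondecreasing in $t$ and nonincreasing in $l$.

On $[\tau_l,1]$ we have $\phi_{l-1}-\phi_l=(\sigma_{l-1}-\phi_l)^+$, where $\sigma_0=1$. Thus $\Psi_l(x)=\int_0^x(\phi_{l-1}-\phi_l)\,dt$ is concave and nondecreasing there. Every $a\in\cA_l$ satisfies $\sum_j(1-a_j)\leq1-\tau_l$. Bounding $\Psi_l$ below by its chord on $[\tau_l,1]$ shows that
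\[
\hat r_l=(m-1)\Psi_l(1)+\Psi_l(\tau_l).
\]
Here $\Psi_1(\tau_1)=\tau_1$, and $\Psi_l(\tau_l)=\Delta_{l-1}\sigma_{l-1}$ for $l\geq2$. Also $\sum_{j\leq l}\Psi_j(1)=1-\int_0^1\phi_l\,dt$. So $\sum_{j\leq l}\hat r_j$ equals the right side of \eqref{low}, and Theorem~\ref{t:bounds} completes the proof.

\section{Proof for Theorem \ref{t:pair}}\label{a:pair}
Put $S_0(a)=\sum_j\min\{a_j,\tau\}$, $S_1(a)=\sum_j(a_j-\tau)^+$ and $h_\theta=\theta_0S_0+\theta_1S_1$. At $a^*=a^{(1)}$ the two sums are $S_0^*=(p+1)\tau$ and $S_1^*=p(1-\tau)$. The right side of \eqref{p1} is $n_1-h_\theta(a^*)$.

\subsection{Achievability}
Take $\phi_1=\theta_0$ on $[0,\tau)$ and $\phi_1=\theta_1$ on $[\tau,1]$. Then $\hat r_2$ is the right side of \eqref{p2}. The function $\Psi(x)=\int_0^x(1-\phi_1)\,dt$ is concave and nondecreasing. Hence $\sum_j\Psi(a_j)$ is minimized over $\{|a|\geq n_1\}$ at $a^*$, and $\hat r_1=n_1-h_\theta(a^*)$.

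\subsection{The converse at one state}
Let $f=f_1$ come from \eqref{chain}, and let
\[
\Theta=\{0\leq\theta_0\leq\theta_1\leq1:\ h_\theta(a^*)=f(a^*)\}.
\]
We claim that for each $a\in\cA_2$ there is a $\theta\in\Theta$ with $f(a)\leq h_\theta(a)$.

Let $S=\max\{S_1(a),S_1^*\}$, and let $b$ be the vector with partial sums
\[
B_j=\min\{j,\ j\tau+S,\ |a|\},\qquad 0\leq j\leq m .
\]
The sequence $B_j$ is concave and nondecreasing. It dominates the partial sums of $a$, and $B_m=|a|$. So $b\in[0,1]^m$ majorizes $a$, and $f(a)\leq f(b)$ by Schur-convexity. Since $|a|\geq n_1$, we have $B_p=p$ and $B_{p+1}\geq p+\tau$, so $b\geq a^*$. Finally, $S_1(b)=\max_j(B_j-j\tau)=S$.

Go from $0$ to $a^*$ in two stages. First raise coordinates $1,\ldots,p+1$ across $[0,\tau]$, and then raise coordinates $1,\ldots,p$ across $[\tau,1]$. Let $\eta_0$ and $\eta_1$ be the mean slopes of the two stages, with $\eta_1=1$ if $S_1^*=0$. Then $f(a^*)=\eta_0S_0^*+\eta_1S_1^*$.

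Continue from $a^*$ to $b$, splitting the steps at $\tau$. A step below $\tau$ crosses an interval $[0,y]$ in a coordinate $j>p+1$. By Lemma~\ref{l:step}, its slope is at most $\min\{\eta_0,\eta_1\}$. A step above $\tau$ crosses an interval $[\tau,y]$ in a coordinate $j>p$, so its slope is at most $\eta_1$. Therefore
\begin{equation}\label{onestate}
f(a)\leq f(a^*)+\min\{\eta_0,\eta_1\}\big(S_0(b)-S_0^*\big)+\eta_1(S-S_1^*),
\end{equation}
and both differences on the right are nonnegative.

If $\eta_0\leq\eta_1$ and $S=S_1(a)$, then $S_0(b)=S_0(a)$, and \eqref{onestate} proves the claim with $\theta=(\eta_0,\eta_1)$. Otherwise $\eta_1<\eta_0$ or $S=S_1^*$. In both cases \eqref{onestate} gives
\[
f(a)\leq f(a^*)+\min\{\eta_0,\eta_1\}(|a|-n_1).
\]
The number $\bar\eta=f(a^*)/n_1$ is a weighted mean of $\eta_0$ and $\eta_1$. Hence $f(a)\leq\bar\eta|a|$, which proves the claim with $\theta=(\bar\eta,\bar\eta)$.

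\subsection{One parameter for all states}
The sets $\Theta$ and $\cA_2$ are compact and convex. The function $h_\theta(a)$ is linear in $\theta$, and it is convex in $a$ because $\theta_0\leq\theta_1$. Since $r_2\leq f_1-f_2\leq f$ on $\cA_2$, the claim and the minimax theorem give
\[
r_2\leq\min_{a\in\cA_2}\max_{\theta\in\Theta}h_\theta(a)=\max_{\theta\in\Theta}\min_{a\in\cA_2}h_\theta(a).
\]
A maximizing $\theta$ satisfies \eqref{p2}. It satisfies \eqref{p1} because $r_1\leq f_0(a^*)-f(a^*)\leq n_1-h_\theta(a^*)$.

\section{Proof for Theorem \ref{t:two}}\label{a:two}
Let $r\in\cP$. We construct a code in four steps.

\subsection{Passing to integers}
Fix an integer $D$. Let $\cB_l$ be the set of pairs $(\lfloor Da_1\rfloor,\lfloor Da_2\rfloor)$ with $a\in\cA_l$. These sets are nested, and each is closed upward in the triangle $\{D\geq x\geq y\geq0\}$. Since $f_{l-1}-f_l$ is $1$-Lipschitz in each variable, it is at least $(r_l-2/D)^+$ on $\cB_l/D$.

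On the grid, the profile properties and \eqref{chain} are finitely many linear conditions with rational coefficients in the function values and the gains. Rational solutions are dense among the real ones. After scaling by $D\Omega$ for a suitable large integer $\Omega$, we may therefore assume the following.
\begin{itemize}
\item Each $f_l$ is an integer-valued function on $\{0,\ldots,D\}^2$ with $f_l(0,0)=0$. It is symmetric, submodular and Schur-convex, and its unit increments lie in $[0,\Omega]$.
\item Each $f_{l-1}-f_l$ is nondecreasing and is at least an integer $s_l\geq0$ on $\cB_l$, where $s_l/(D\Omega)$ is as close to $(r_l-2/D)^+$ as we wish.
\end{itemize}
Put $\bar s_l=s_1+\cdots+s_l$, $g_j=f_j+\bar s_j$ and
\[
F_l(x,y)=\max\{x,y\}+\min_{l\leq j\leq L}g_j(x,y),\qquad F=F_0 .
\]
Then $F(0,0)=0$ and $F_l\geq\bar s_l$. On $\cB_l$ we have $g_0\geq\cdots\geq g_l$, so $F=F_l$ there.

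The minimum is symmetric and Schur-convex, with increments in $[0,\Omega]$. It is also submodular, by a standard argument \cite{Lov}. Indeed, if $i\leq j$, then $g_i-g_j$ is nondecreasing, and so
\[
g_j(a\vee b)+g_i(a\wedge b)\leq g_j(a)+g_j(b)+(g_i-g_j)(a\wedge b)\leq g_i(a)+g_j(b).
\]

Define $\alpha(x,y)=F(x,y)-F(x-1,y)$ for $x>y\geq0$, and $\beta(x,y)=F(x,y)-F(x,y-1)$ for $x\geq y\geq1$. For $x>y\geq1$, submodularity and Schur-convexity give
\begin{equation}\label{inc1}
\pi(x,y):=\alpha(x,y-1)-\alpha(x,y)=\beta(x-1,y)-\beta(x,y)\geq0,\qquad\alpha(x,y)>\beta(x,y).
\end{equation}
The strict inequality comes from the term $\max\{x,y\}$. Moreover,
\begin{equation}\label{inc2}
\alpha(x,y-1)\geq\beta(x,y)\qquad(x\geq y\geq1).
\end{equation}
This follows from \eqref{inc1} if $x>y$, and from symmetry and submodularity if $x=y$. The increments $\alpha_l,\beta_l$ of $F_l$ also satisfy \eqref{inc1} and \eqref{inc2}.

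\subsection{The code and two detection rules}
A frame has $\Omega+1$ slots. Slot $\omega$ carries two digits $u_{\omega,t},v_{\omega,t}$ at each depth $t=1,\ldots,D$. They are assigned as follows.
\begin{itemize}
\item $u_{\omega,t}$ is a new information symbol if $\omega\leq\alpha(t,t-1)$, and $v_{\omega,t}$ is a new information symbol if $\omega\leq\beta(t,t)$.
\item For $t>s\geq1$ and $1\leq i\leq\pi(t,s)$, we repeat $u_{\alpha(t,s)+i,\,t}=v_{\beta(t,s)+i,\,s}$.
\item All other digits are zero.
\end{itemize}
By \eqref{inc1} these assignments do not conflict, and each symbol is repeated at most once. The number of new symbols at depths up to $y$ is $F(y,y)$.

Fix a small $\epsilon>0$ and let $\xi=\rho^{1/(2D)}$. Symbols are Gaussian integers of modulus at most $\xi^{1-2\epsilon}$, so each carries $(1-2\epsilon)D^{-1}\log\rho+O(1)$ bits. In slot $\omega$ the BS sends $\bV\mathbf{x}_\omega$, where
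\[
\mathbf{x}_\omega=\xi^\epsilon\sum_{t=1}^D\xi^{-t}(u_{\omega,t},v_{\omega,t})^T .
\]
The matrix $\bV$ consists of two columns of a Haar unitary matrix. It is drawn afresh for each frame as part of the random codebook. For large $\rho$ the power constraint holds.

Consider a channel whose state rounds down to $(x,y)$. After a singular value decomposition, the user sees $\mathrm{diag}(\sqrt{\rho\lambda_1},\sqrt{\rho\lambda_2})\,\mathbf{C}\mathbf{x}_\omega$ plus noise, where $\mathbf{C}$ is a $2\times2$ corner of a Haar unitary matrix. With probability $1-o(1)$, uniformly in $\bH$, both $|C_{11}|$ and the least singular value of $\mathbf{C}$ exceed $1/\log\rho$, and all noise samples in the frame have modulus below $\log\rho$.

On this event, if $y\geq1$, the user knows $\mathbf{x}_\omega$ to within $O(\xi^{-y}\log^2\rho)$. If $x\geq1$, it knows $(1,\zeta)\mathbf{x}_\omega$ to within $O(\xi^{-x}\log^2\rho)$, for a known $\zeta$ with $|\zeta|\leq\log\rho$. Depth $t$ has spacing $\xi^{\epsilon-t}$, and all greater depths together contribute $O(\xi^{-\epsilon-t})$. Successive rounding thus gives two rules.
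\begin{enumerate}
\item[(R1)] The user recovers all digits at depths up to $y$.
\item[(R2)] If $t\leq x$ and the user knows $v_{\omega,1},\ldots,v_{\omega,t}$, then it recovers $u_{\omega,1},\ldots,u_{\omega,t}$.
\end{enumerate}

\subsection{Which digits are recovered}
We claim that the rules recover $u_{\omega,t}$ whenever
\begin{equation}\label{peel}
y<t\leq x\quad\text{and}\quad\omega>\beta(x,s)\ \text{ for all }y<s\leq t .
\end{equation}
The proof is by downward induction on $\omega$. Let $y<s\leq t$. If $\omega>\beta(s,s)$, then $v_{\omega,s}=0$. Otherwise $\beta(x,s)<\omega\leq\beta(s,s)$, so $v_{\omega,s}$ is repeated as some $u_{\omega',t'}$ with $s<t'\leq x$. By construction and \eqref{inc1}, $\omega'>\alpha(t',s)$ and $\omega'>\omega$.

We check \eqref{peel} for $(\omega',t')$. For $y<s'\leq s$ we have $\omega'>\omega>\beta(x,s')$. For $s<s'\leq t'$ we have
\[
\omega'>\alpha(t',s)\geq\alpha(t',s'-1)\geq\beta(t',s')\geq\beta(x,s').
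\]
So $v_{\omega,s}=u_{\omega',t'}$ is recovered by induction. Now (R1) and (R2) prove the claim.

\subsection{Counting the common symbols}
Fix $l$, and let $y_0=\min\{y:(D,y)\in\cB_l\}$. Every $(x,y)\in\cB_l$ has $y\geq y_0$, and so recovers the $F(y_0,y_0)$ symbols that are new at depths up to $y_0$. Consider also the digits $u_{\omega,t}$ with
\begin{equation}\label{common}
t>y_0,\qquad\alpha_l(t,y_0)<\omega\leq\alpha(t,y_0).
\end{equation}
They carry distinct symbols, all new at depths greater than $y_0$. Every $(x,y)\in\cB_l$ recovers each of them, as the following three cases show.
\begin{itemize}
\item If $t\leq y$, then (R1) applies.
\item If $y<t\leq x$, let $y<s\leq t$. Since $F=F_l$ at $(x,s)$ and $(x,s-1)$,
\[
\beta(x,s)=\beta_l(x,s)\leq\beta_l(t,s)\leq\alpha_l(t,s-1)\leq\alpha_l(t,y_0)<\omega .
\]
So \eqref{peel} holds.
\item If $t>x$, then $F=F_l$ at $(t,y)$ and $(t-1,y)$. Hence $\alpha(t,y)=\alpha_l(t,y)\leq\alpha_l(t,y_0)<\omega$. The digit therefore repeats one from a depth at most $y$, and (R1) applies.
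\end{itemize}
Summing the lengths of the ranges in \eqref{common}, the number of symbols recovered throughout $\cB_l$ is at least
\[
F(y_0,y_0)+\big[F(D,y_0)-F(y_0,y_0)\big]-\big[F_l(D,y_0)-F_l(y_0,y_0)\big]=F_l(y_0,y_0)\geq\bar s_l .
\]

The set of symbols recovered throughout $\cB_l$ grows with $l$. We can thus give the layers disjoint sets of symbols, with $s_l$ symbols for layer $l$, all recovered throughout $\cB_l$. Encode each layer across frames with an independent uniform random code. By Fano's inequality, the mutual information of layer $l$ per frame is at least $s_l(1-2\epsilon-o(1))D^{-1}\log\rho$, uniformly over channels with state in $\cA_l$. By Appendix~\ref{s:suff}, the gains $(1-2\epsilon)s_l/(D(\Omega+1))$ are achievable. Letting $\epsilon\to0$, $\Omega\to\infty$ and $D\to\infty$ gives $r\in\cR$.

\section{Proof for Lemma \ref{l:gap}}\label{a:gap}
Multiply all states, profiles and gains by $5$. The sets $\cA_1,\cA_2,\cA_3$ then consist of the points $5\geq x\geq y\geq0$ with $3x+y\geq9$, $12$ and $14$, respectively.

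\subsection{The bound on the power-domain region}
In \eqref{rhat}, use the state $(3,0)$ with weight $5$ for layer 1. Use $(4,0)$ and $(3,3)$ with weights $3$ and $1$ for layer 2, and $(4,2)$ with weight $3$ for layer 3. This gives
\[
5\hat r_1+4\hat r_2+3\hat r_3\leq\int_0^5\big[(1-\phi_1)w_1+(\phi_1-\phi_2)w_2+\phi_2w_3\big]\,dt ,
\]
where
\[
w_1=5\cdot1_{[0,3]},\qquad w_2=w_1+3\cdot1_{[3,4]},\qquad w_3=6\cdot1_{[0,2]}+3\cdot1_{[2,4]} .
\]
Since $w_1\leq w_2$ and $\phi_2$ is nondecreasing, the integral is at most
\[
\int_0^5\big[w_2+\phi_2(w_3-w_2)\big]\,dt=18+\int_0^2\phi_2\,dt-2\int_2^3\phi_2\,dt\leq18 .
\]
The weights $5,4,3$ are decreasing, so the bound extends from $\hat r$ to all of $\cG$.

\subsection{A point outside it}
Take $f_0=x+y$, $f_3=0$ and
\[
f_1=\tfrac49(x+y)+\tfrac59\big[(x-3)^++(y-3)^+\big],\qquad f_2=P(\max\{x,y\})+Q(\min\{x,y\}).
\]
Here $P(0)=Q(0)=0$. The slopes of $P$ are $\frac13,\frac23,1$ on $[0,\frac{10}3]$, $[\frac{10}3,4]$, $[4,5]$, and those of $Q$ are $\frac13,\frac29$ on $[0,2]$, $[2,5]$.

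Every slope of $P$ is at least every slope of $Q$, so $f_2$ is Schur-convex. It is submodular because $f_2=Q(x)+Q(y)+(P-Q)(\max\{x,y\})$ with $P-Q$ nondecreasing. Thus all four functions are profiles. A comparison of slopes shows that their successive differences are nondecreasing.

It remains to evaluate these piecewise linear differences on the lower boundaries of the sets $\cA_l$.
\begin{itemize}
\item On $3x+y=9$, we have $f_0-f_1=\frac59(x+y)\geq\frac{15}9$.
\item On $3x+y=12$, the difference $f_1-f_2$ equals $\frac79$ at $(3,3)$, $(\frac{10}3,2)$ and $(4,0)$, and is linear between these points.
\item On $3x+y=14$, the function $f_2$ equals $\frac{20}9$ at $(\frac72,\frac72)$, $(4,2)$ and $(\frac{14}3,0)$, and is linear between these points.
\end{itemize}
Undoing the scaling, $(15,7,20)/45\in\cP$. This point is in $\cR$ by Theorem~\ref{t:two}.

\end{document}
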